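\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\T}{\top}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sample Complexity Thresholds for Multichannel\\ Sparse Blind Deconvolution on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multichannel sparse blind deconvolution, an invertible filter $f\in\bbR^n$ and sparse channels $x_1,\dots,x_N$ are to be recovered from the circular convolutions $y_i=x_i\circledast f$. Li and Bresler proved that $\ell_4$ maximization on the sphere has no spurious local optima when $N$ is of order $\max\{n^9,\kappa^8n^8\}$, where $\kappa$ is the condition number of $f$. Later work with other objectives lowered the requirement for recovery to $\kappa^8n^{4.5}$. We show that, up to logarithmic factors, $n^2$ channels make the $\ell_4$ landscape benign on the whole sphere, for every invertible $f$ and every fixed sparsity level $\theta<1/3$. The exponent is optimal: spurious local optima exist with $n^{2-\eta}$ channels. The global optima become correct much earlier, at $n\theta$ channels, and this threshold is also tight up to logarithmic factors. Finally, we give a polynomial-time algorithm that recovers $f$ and all channels exactly from $n\theta\,\mathrm{polylog}(n)$ channels. None of the bounds depends on $\kappa$.
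\end{abstract}

\section{Introduction}

Blind deconvolution asks for the two factors of an observed convolution. In multichannel sparse blind deconvolution (MSBD), one unconstrained filter $f\in\bbR^n$ is convolved with $N$ sparse vectors, each with about $n\theta$ nonzero entries. This model describes, for example, seismic traces that share a wavelet \cite{kaaresen} and microscopy frames that share a point spread function \cite{mukamel}. The basic question is how large $N$ has to be.

Wang and Chi \cite{wangchi} recovered the filter by linear programming from about $n\log^4n$ channels, provided that $f$ has a dominant entry and $\theta=O(1/\sqrt n)$. Li and Bresler \cite{libresler} allowed any invertible $f$ and any $\theta<1/3$. They maximized an $\ell_4$ norm over the sphere, a criterion related to kurtosis maximization \cite{shalvi}. Their main theorem says that every local optimum is within $2\sqrt\rho$ of a desired solution, and every other stationary point is a strict saddle, when
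\[
N\gtrsim\rho^{-4}\max\{n^9\log(n/\rho),\ \kappa^8n^8\log n\}.
\]
Their experiments, in contrast, succeed with $N$ proportional to $n\theta$ and show little dependence on $\kappa$.

Qu, Li and Zhu \cite{qulizhu} and Shi and Chi \cite{shichi} replaced the $\ell_4$ norm by smoothed $\ell_1$ norms and analyzed only a part of the sphere. Up to logarithmic factors, they need $\kappa^8n^5$ and $\kappa^8n^{4.5}$ channels, respectively. To our knowledge these are the best guarantees stated for MSBD with a general filter and constant $\theta$. The recent work \cite{joint} concerns a different model, in which all channels have the same support. One can also ignore the circulant structure and treat MSBD as independent component analysis (ICA). For general mixing matrices, Auddy and Yuan \cite{auddy} show that about $n^2$ samples suffice for polynomial-time estimation and are necessary for low-degree polynomial algorithms.

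In this paper, we locate two thresholds for the formulation of \cite{libresler}, and attain the lower one by an efficient algorithm. Logarithmic factors are omitted in the following list and in Table~\ref{tab:compare}.
\begin{itemize}
\item[\textbf{(R1)}] For fixed $\theta$, the landscape is benign on the whole sphere when $N\gtrsim n^2$. It has spurious local minima when $n^\eta\le N\le n^{2-\eta}$, for any fixed $\eta\in(0,1)$.
\item[\textbf{(R2)}] The global minimizers are close to the desired solutions when $N\gtrsim n\theta$, and far from them when $N\ll n\theta$.
\item[\textbf{(R3)}] A spectral initialization followed by one linear program recovers $f$ and the channels exactly when $N\gtrsim n\theta$.
\end{itemize}
The results cover Bernoulli-Rademacher channels, as in \cite{libresler}, and Bernoulli-Gaussian channels, as in \cite{qulizhu,shichi}.

\begin{table}[h]
\caption{Guarantees for MSBD ($\theta$ is fixed unless it is displayed)}
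\label{tab:compare}
\centering
\begin{tabular}{|l||c|l|}
\hline
& Channels & Conclusion\\ \hline\hline
Wang-Chi \cite{wangchi} & $n$ & Exact recovery; dominant entry, $\theta\lesssim n^{-1/2}$\\ \hline
Li-Bresler \cite{libresler} & $\max\{n^9,\kappa^8n^8\}$ & Benign on the whole sphere\\ \hline
Qu-Li-Zhu \cite{qulizhu} & $\kappa^8n^5$ & Benign on part of the sphere; exact recovery\\ \hline
Shi-Chi \cite{shichi} & $\kappa^8n^{4.5}$ & Benign on part of the sphere; approximate recovery\\ \hline
Theorem \ref{thm:main} & $n^2$ & Benign on the whole sphere; optimal exponent\\ \hline
Theorem \ref{thm:alg} & $n\theta$ & Exact recovery in polynomial time\\ \hline
\end{tabular}
\end{table}

Several ideas come from earlier work. The objective, the preconditioner, and the comparison of the objective with its mean are those of \cite{libresler}. Our main concentration bound combines standard decoupling \cite{decoupling} with chaining in the operator norm of circulant matrices, which Krahmer, Mendelson and Rauhut \cite{kmr} used for second-order chaos. The tendency of empirical kurtosis to fit single samples is known in ICA \cite{sarela}, and our lower bound for global minimizers is a circulant counterpart of \cite[Theorem 2.2]{auddy}. The algorithm draws on phase estimation from higher-order spectra \cite{lii}, matrix flattenings of fourth moments \cite{schramm}, Kitaev's phase estimation at dyadic scales \cite{kitaev}, and linear programming rounding \cite{sun2,qulizhu}.

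Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:geometry} treats (R1) and (R2), and Section~\ref{sec:optimization} treats (R3). Section~\ref{sec:extension} gives extensions, and Section~\ref{sec:conclusion} lists what remains open.

Vectors are indexed by $\bbZ_n$, and $e_0,\dots,e_{n-1}$ is the standard basis. We write $C_x$ for the circulant matrix with first column $x$, so $C_xq=x\circledast q$. The discrete Fourier transform (DFT) is $\wt x(k)=\sum_lx_le^{-2\pi\ii kl/n}$, so $\norm{C_x}=\max_k|\wt x(k)|$. An unmarked norm is Euclidean or spectral. The letters $C,c$ denote positive absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. The absolute constant $C_0$ in our hypotheses is taken sufficiently large.

\section{MSBD on the Sphere}\label{sec:problem}

\subsection{Problem Statement}
We observe $y_i=x_i\circledast f$ for $i=1,\dots,N$, where $C_f$ is invertible. The data do not change if $f$ is scaled and shifted while the channels undergo the inverse operation. \emph{Exact recovery} means recovery up to this ambiguity. Equivalently, we look for a filter $g$ such that $C_fg$ is a nonzero multiple of some $e_j$.

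\subsection{Smooth Formulation}
Let $s=n\theta$. The program of \cite{libresler} is
\[
\text{(P1)}\quad\min_{\norm h=1}L(h):=-\frac1{4N}\sum_{i=1}^N\norm{C_{y_i}Rh}_4^4,\qquad R:=\Bigl(\frac1{sN}\sum_{i=1}^NC_{y_i}^\T C_{y_i}\Bigr)^{-1/2}.
\]
The value of $\theta$ only affects the scale of $R$. Given an estimate $\hat h$, one sets
\begin{equation}\label{eq:recover}
\hat f=C_{R\hat h}^{-1}e_0,\qquad\hat x_i=C_{y_i}R\hat h.
\end{equation}
Let $\hn_L(h)$ and $\hH_L(h)$ be the Riemannian gradient and Hessian on the sphere. Let $\lambda_{\min}(h)$ be the minimum of $z^\T\hH_L(h)z$ over unit vectors $z\perp h$. Define
\[
F(q):=\frac1N\sum_i\norm{C_{x_i}q}_4^4,\qquad Q:=\frac1{sN}\sum_iC_{x_i}^\T C_{x_i},\qquad U:=C_f(C_f^\T C_f)^{-1/2}.
\]
The matrix $U$ is orthogonal and circulant. Since circulant matrices commute,
\begin{equation}\label{eq:exact}
C_fR=Q^{-1/2}U,\qquad L(h)=-\tfrac14F(Q^{-1/2}Uh).
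\end{equation}
So $f$ enters (P1) only through a rotation. This identity is the reason that $\kappa$ appears nowhere below.

\section{Global Geometric View}\label{sec:geometry}

\subsection{Main Result}
We make two assumptions.
\begin{itemize}
\item[(A1)] $x_{il}=A_{il}B_{il}$, where all factors are independent. The $B_{il}$ are Bernoulli with mean $\theta\in[1/n,1/3)$. The $A_{il}$ are copies of a symmetric variable $A$ with $\bbE A^2=1$ and $|A|\le M$.
\item[(A2)] $C_f$ is invertible.
\end{itemize}
The Bernoulli-Rademacher model is the case $M=1$. Put
\[
\ell=\log(nN),\qquad\gamma=1-3\theta,\qquad m_4=\bbE A^4\in[1,M^2],\qquad\mu=s(m_4-3\theta)\ge\gamma m_4s.
\]
\emph{With high probability} means with probability at least $1-1/(nN)$. All our events depend only on the channels, so each conclusion holds for all $f$ at once. Partition the sphere into
\[
\calH_1=\{\norm{Uh}_\infty^2\ge\tfrac9{10}\},\qquad\calH_2=\{\norm{Uh}_\infty^2\le\tfrac35\},\qquad\calH_3=\{\tfrac35<\norm{Uh}_\infty^2<\tfrac9{10}\}.
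\]

\begin{theorem}\label{thm:main}
Assume (A1), (A2), and
\[
N\ge\frac{C_0M^8\,n^2\ell^6}{\theta\gamma^2}.
\]
Then the following hold with high probability.
\begin{itemize}
\item[$\circ$] On $\calH_1$, $L$ is strongly convex: $\lambda_{\min}(h)\ge\mu/5$.
\item[$\circ$] On $\calH_2$, $L$ has negative curvature: $\lambda_{\min}(h)\le-\mu/(10n)$.
\item[$\circ$] On $\calH_3$, $L$ has a large gradient: $\norm{\hn_L(h)}\ge\mu/12$.
\end{itemize}
Moreover, (P1) has exactly $2n$ local minima. They are all global, and each satisfies, for some sign and some $j$,
\[
\norm{C_fRh^*\pm e_j}\le\frac{CM^4\ell^3}{\gamma\sqrt{\theta N}}.
\]
\end{theorem}

For fixed $\theta$ and $M=1$, the accuracy $2\sqrt\rho$ of \cite{libresler} is thus reached when $N\gtrsim\max\{n^2,1/\rho\}\,\ell^6$. Far fewer channels are needed if one asks only about the global minimizers. Define
\begin{equation}\label{eq:delta}
\delta:=\frac{M^2\ell^{5/2}}{\gamma}\sqrt{\frac{n\theta}N}.
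\end{equation}

\begin{theorem}\label{thm:global}
Assume (A1), (A2), and $N\ge C_0M^4n\theta\ell^5/\gamma^2$. With high probability, the bounds of Theorem~\ref{thm:main} on $\calH_1$ and $\calH_3$ hold, and (P1) has exactly $2n$ global minimizers. Each satisfies $\norm{C_fRh^*\pm e_j}\le C\delta$ for some sign and some $j$. Every other local minimum has $\norm{Uh}_\infty^2\le C\delta$.
\end{theorem}

Neither sample size can be lowered by a power of $n$.

\begin{theorem}\label{thm:lower}
Assume (A1) and (A2).
\begin{itemize}
\item[(a)] If $C_0M^2\ell^3\le N\le n\theta/(C_0M^2)$, then with high probability every global minimizer of (P1) satisfies $\norm{C_fRh^*\pm e_j}\ge1/2$ for both signs and all $j$.
\item[(b)] Let $M=1$, and fix $\theta\in(0,1/3)$ and $\eta\in(0,1)$. If $n^\eta\le N\le n^{2-\eta}$, then with probability tending to one as $n\to\infty$, (P1) has a strict local minimum $h^*$ with $\norm{C_fRh^*}_\infty\le2n^{-1/2+\eta/4}$.
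\end{itemize}
\end{theorem}

The local minimum in (b) is almost orthogonal to every desired solution. It lies near the matched filter of a single channel.

\subsection{Proof of the Main Result}
We identify a quartic form $G$ with its symmetric four-linear form, and put $\norm G=\max_{\norm q=1}|G(q)|$. By a theorem of Banach \cite{banach}, $|G(a,b,c,d)|\le\norm G$ for unit vectors $a,b,c,d$. Let $G[q]$ be the symmetric matrix with $z^\T G[q]z=G(q,q,z,z)$. Then $\nabla G(q)=4G[q]q$ and $\nabla^2G(q)=12G[q]$.

Under (A1),
\[
\bbE F(q)=\mu\norm q_4^4+3s\theta\norm q^4,\qquad\norm{\bbE F}=m_4s\le\mu/\gamma.
\]
Let $D=F-\bbE F$. Define a quartic form $\Delta$ and a number $\varepsilon$ by
\begin{equation}\label{eq:Delta}
F(Q^{-1/2}w)=\mu\bigl(\norm w_4^4+\Delta(w)\bigr)+3s\theta\norm w^4,\qquad\varepsilon:=\norm\Delta.
\end{equation}
The proof has three parts: the geometry for small $\varepsilon$, the effect of the preconditioner, and the size of $D$. All lemmas are proved in the appendices.

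\textbf{Geometry for small $\varepsilon$.} This part is deterministic.

\begin{lemma}\label{lem:geometry}
Suppose $\varepsilon\le1/100$. Then $\lambda_{\min}\ge\mu/5$ on $\calH_1$, $\norm{\hn_L}\ge\mu/12$ on $\calH_3$, and
\[
\lambda_{\min}(h)\le-\mu\bigl(\norm{Uh}_\infty^2/5-4\varepsilon\bigr)\quad\text{on }\calH_2.
\]
The set $\calH_1$ contains exactly $2n$ stationary points. They are the global minimizers, and each satisfies $\norm{Uh^*\pm e_j}\le2\varepsilon$ for some sign and some $j$.
\end{lemma}

\textbf{Effect of the preconditioner.} Along with $Q$, whose mean is $I$, we control two matrices needed in Section~\ref{sec:optimization}:
\[
Q_\sgn=\frac1{sN}\sum_iC_{\sgn(x_i)}^\T C_{x_i},\qquad Q_\off=\frac1{sN}\sum_iC_{x_i}^\T\bigl(I-\diag(B_i)\bigr)C_{x_i}.
\]

\begin{lemma}\label{lem:second}
Suppose $N\ge C_0M^2\ell^3$. With probability at least $1-(nN)^{-3}$, each of $Q,Q_\sgn,Q_\off$ is within $\tau:=CM\ell^{3/2}/\sqrt N\le1/2$ of its mean in spectral norm. On this event, $\norm{Q^{\pm1/2}-I}\le\tau$ and
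\[
\varepsilon\le4\norm D/\mu+C\tau/\gamma.
\]
\end{lemma}

\textbf{Deviation of $F$ from its mean.} We give two bounds. The first is the central estimate of the paper. It shows that each channel is worth about $n$ independent samples.

\begin{lemma}\label{lem:chain}
For every $N$, with probability at least $1-(nN)^{-3}$,
\[
\norm D\le CM^4\Bigl(n\ell^3\sqrt{\theta/N}+n^2\ell^6/N\Bigr).
\]
\end{lemma}

The second bound uses the DFT, in which the fourth moments split into $n$ blocks. For $t\in\bbZ_n$, let
\[
v_i^t(k)=\wt x_i(k+t)\,\ol{\wt x_i(k)},\qquad T_t=\frac1N\sum_iv_i^t(v_i^t)^*.
\]

\begin{lemma}\label{lem:blocks}
For $t\ne0$ we have $\bbE T_t=\mu\mathbf1\mathbf1^\T+s^2(I+\Pi_t)$, where $\Pi_t$ is the permutation matrix of $k\mapsto-k-t$. If $\delta\le1$, then with probability at least $1-(nN)^{-3}$,
\[
\max_{t\ne0}\norm{T_t-\bbE T_t}\le C\delta\mu n\qquad\text{and}\qquad\norm D\le C\delta\mu.
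\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
The hypothesis gives $n\ell^3\le\sqrt{\theta N}$, so the first term in Lemma~\ref{lem:chain} dominates the second. Since $\mu\ge\gamma n\theta$, Lemmas~\ref{lem:second} and~\ref{lem:chain} yield
\[
\varepsilon+\tau\le\frac{CM^4\ell^3}{\gamma\sqrt{\theta N}}\le\frac1{40n}.
\]
Now apply Lemma~\ref{lem:geometry}; note that $n\ge4$ by (A1). Since $\norm{Uh}_\infty^2\ge1/n$, we get $\lambda_{\min}\le-\mu/(10n)$ on $\calH_2$. Hence all local minima lie in $\calH_1$. Finally, \eqref{eq:exact} gives $\norm{C_fRh^*\pm e_j}\le2\varepsilon+\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:global}]
The hypothesis says that $\delta\le C_0^{-1/2}$. Also $\tau\lesssim\gamma\delta$. Lemmas~\ref{lem:second} and~\ref{lem:blocks} therefore give $\varepsilon+\tau\le C\delta\le1/100$, and Lemma~\ref{lem:geometry} applies. A local minimum outside $\calH_1$ lies in $\calH_2$ and has $\lambda_{\min}\ge0$, which forces $\norm{Uh}_\infty^2\le20\varepsilon$.
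\end{IEEEproof}

Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}.

\section{Optimization Method}\label{sec:optimization}

\subsection{Guaranteed Algorithm for Exact Recovery}
With a nearly linear number of channels, (P1) has the right global minimizers, but it can also have spurious local ones. We therefore compute a starting point directly. Let $u(k)=\wt f(k)/|\wt f(k)|$ be the eigenvalues of $U$. The algorithm estimates the ratios $u(k+t)/u(k)$ for dyadic offsets $t$, makes their unknown phases consistent, and multiplies them together.

\medskip\noindent\textbf{Algorithm 1.} Let $z_i=Ry_i$, $J=\lceil\log_2n\rceil-1$, and $n_0=\lceil\sqrt N\rceil$.
\begin{enumerate}
\item For $m=0,\dots,J$, put $\xi_i(k)=\wt z_i(k+2^m)\ol{\wt z_i(k)}$ and compute a leading eigenvector of $\sum_i\xi_i\xi_i^*$. Let $w_m$ be its vector of entrywise phases, where the phase of $0$ is $1$.
\item For $m=J-1,\dots,0$, multiply $w_m$ by a scalar of modulus one so that
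\[
\sum_kw_m(k)\,w_m(k+2^m)\,\ol{w_{m+1}(k)}\quad\text{is real and nonnegative.}
\]
\item Put $W_0\equiv1$. For $1\le t<n$ with $2^m\le t<2^{m+1}$, put $W_t(k)=W_{t-2^m}(k)\,w_m(k+t-2^m)$.
\item For each $k_0\in\bbZ_n$ and $a,b\in\{0,\dots,n_0-1\}$, form the vector whose DFT at $k_0+t$ is
\[
e^{2\pi\ii(a+bt/n)/n_0}\,\ol{W_t(k_0)},\qquad0\le t<n.
\]
Take its real part and normalize it, discarding it if it is zero. Let $h^{(0)}$ be the candidate with the smallest value of $L$.
\item Solve the linear program
\[
\text{(P2)}\quad\min_h\ \sum_i\norm{C_{y_i}Rh}_1\quad\text{s.t.}\quad\langle h^{(0)},h\rangle=1.
\]
Return \eqref{eq:recover}, computed from its solution $\hat h$.
\end{enumerate}
The algorithm uses $O(\log n)$ eigenvector computations, $O(nN)$ evaluations of $L$, and one linear program. It therefore runs in polynomial time.

\begin{theorem}\label{thm:alg}
Assume (A1), (A2), and
\[
N\ge\frac{C_0M^8\,n\theta\,\ell^7}{\gamma^2}.
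\]
With high probability, Algorithm 1 recovers $f$ and $x_1,\dots,x_N$ exactly, up to scale and shift.
\end{theorem}

\subsection{Proof of the Algorithm Guarantees}
The next two lemmas are deterministic on the events of Lemmas~\ref{lem:second} and~\ref{lem:blocks}, which we assume. The first analyzes Steps 1--4, and the second analyzes Step 5.

\begin{lemma}\label{lem:init}
If $\delta\ell\le c$, then for some sign and some $j$,
\[
\norm{Uh^{(0)}\pm e_j}\le C\bigl(\delta\ell+\sqrt\delta+N^{-1/2}\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:round}
Suppose $\delta\le c$, $\tau\le1/(200M)$, and $\norm{Uh^{(0)}\pm e_j}\le1/(200M)$ for some sign. Then (P2) has a unique solution $\hat h$, and $C_fR\hat h$ is a nonzero multiple of $e_j$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:alg}]
The hypothesis gives $\delta\ell\le C_0^{-1/2}M^{-2}$ and $N\ge C_0M^2$. Also $\tau\lesssim\delta$. For large $C_0$, Lemma~\ref{lem:init} thus supplies the hypothesis of Lemma~\ref{lem:round}. The latter shows that $R\hat h$ is a scaled and shifted inverse filter of $f$.
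\end{IEEEproof}

\section{Extensions}\label{sec:extension}
\begin{itemize}
\item[$\circ$] \emph{Bernoulli-Gaussian channels.} Let $A$ be standard Gaussian. Condition on the event $\max_{i,l}|A_{il}|\le4\sqrt\ell$, which fails with probability at most $2(nN)^{-7}$. The $A_{il}$ remain independent, identically distributed and symmetric, with variance $\sigma^2\in[1/2,1]$. Replacing $x_i$ by $x_i/\sigma$ and $f$ by $\sigma f$ leaves the data unchanged and gives (A1) with $M=6\sqrt\ell$. So the landscape is benign when $N\gtrsim n^2\ell^{10}/(\theta\gamma^2)$, and Algorithm 1 is exact when $N\gtrsim n\theta\ell^{11}/\gamma^2$. The same argument covers every symmetric subgaussian $A$, with constants depending on its subgaussian norm.
\item[$\circ$] \emph{Very sparse channels.} Lemma~\ref{lem:blocks} also gives $\varepsilon\le1/(40n)$ when $N\ge C_0M^4\theta n^3\ell^5/\gamma^2$. The landscape is then benign as in Theorem~\ref{thm:main}, with error $C\delta$. This is the weaker requirement when $\theta\le n^{-1/2}$. Hence $n^{5/2}\,\mathrm{polylog}(n)$ channels suffice uniformly over $1/n\le\theta\le1/4$, for fixed $M$.
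\end{itemize}

\section{Conclusion}\label{sec:conclusion}
The $\ell_4$ formulation of MSBD has two thresholds. Its global minimizers become correct at about $n\theta$ channels. For fixed $\theta$, its spurious local minima disappear at about $n^2$ channels. Exact recovery is possible in polynomial time at the first threshold, however ill-conditioned the filter is.

We have not optimized the logarithmic factors, and we do not claim that the dependence on $\theta$ in Theorem~\ref{thm:main} is optimal. The lower bounds concern (P1) only. They do not exclude other methods that use fewer than $n\theta$ channels, as the experiments in \cite{qulizhu} suggest may be possible. It also remains open whether randomly initialized gradient descent avoids the spurious minima between the two thresholds.

\appendices

\section{Proofs for Section \ref{sec:geometry}}

\subsection{Probabilistic Tools}
Besides the inequalities of Hoeffding, Bernstein, McDiarmid and Paley-Zygmund, we use the following facts.
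\begin{itemize}
\item[(T1)] \emph{Matrix Bernstein inequality} \cite[Theorem 1.6]{tropp}. Let $Z_1,\dots,Z_N$ be i.i.d.\ square matrices of size at most $n$. Suppose $\norm{Z_1}\le a$, and that $\bbE Z_1Z_1^*$ and $\bbE Z_1^*Z_1$ have norm at most $v$. With probability at least $1-(nN)^{-10}$,
\[
\Bigl\|\frac1N\sum_iZ_i-\bbE Z_1\Bigr\|\lesssim\sqrt{v\ell/N}+a\ell/N.
\]
\item[(T2)] \emph{Convex concentration} \cite[Theorem 6.10]{blm}. Let $\zeta$ have independent entries in $[-1,1]$, and let $\varphi$ be convex and $\sigma$-Lipschitz. Then $\bbP(\varphi(\zeta)>\bbE\varphi(\zeta)+t)\le e^{-t^2/(8\sigma^2)}$.
\item[(T3)] \emph{Maxima.} If $Z_1,\dots,Z_k\ge0$ satisfy $\bbP(Z_j>t)\le2e^{-ct^2/\sigma^2}$, then $\norm{\max_jZ_j}_{L^p}\lesssim\sigma\sqrt{p+\log k}$ for $p\ge1$. This follows by integrating the union bound.
\item[(T4)] \emph{Hypercontractivity} \cite[Chapter 10]{odonnell}. Let $Y$ be a polynomial of degree at most $d$ in any number of i.i.d.\ Bernoulli-Rademacher variables. Then $\norm Y_{L^r}\le C(r,d,\theta)\norm Y_{L^2}$ for $r\ge2$.
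\end{itemize}

\emph{Truncation.} Let $\Lambda=CM^2s\ell^2$. Let $\calG_i$ be the event that $\norm{C_{x_i}}^2\le\Lambda$ and $\norm{C_{\sgn(x_i)}}^2\le\Lambda$. Each Fourier coefficient involved is a sum of independent centered terms, bounded by $M$, with total variance at most $s$. Since $s\ge1$, Bernstein's inequality gives $\bbP(\calG_i^c)\le(nN)^{-20}$ for large $C$.

We always apply (T1) to summands multiplied by the indicator of $\calG_i$. With probability at least $1-(nN)^{-19}$ this changes no summand. Our summands have norm at most $M^4n^5$, and $M^2\le N$ whenever (T1) is used. The means therefore change by at most $(nN)^{-15}$, which is absorbed in each bound below.

\subsection{Proofs of Lemmas in Section \ref{sec:geometry}}

\begin{IEEEproof}[Proof of Lemma \ref{lem:geometry}]
We work in the coordinates $w=Uh$. By \eqref{eq:exact} and \eqref{eq:Delta}, $L$ equals $-\frac\mu4(\norm w_4^4+\Delta(w))$ plus a constant on the sphere. Put $S=\norm w_4^4$. For every unit vector $z\perp w$,
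\[
\Bigl|\frac{\langle\hn_L,z\rangle}\mu+\sum_lw_l^3z_l\Bigr|\le\varepsilon,\qquad\Bigl|\frac{z^\T\hH_Lz}\mu-S+3\sum_lw_l^2z_l^2\Bigr|\le4\varepsilon.
\]
Let $m=\norm w_\infty^2=w_j^2$. Then $m^2\le S\le\min\{m,\,m^2+(1-m)^2\}$. If $m<1$, then $z^\circ=(e_j-w_jw)/\sqrt{1-m}$ is a unit tangent vector, and $z_j^\circ=\sqrt{1-m}$.

On $\calH_2$, the direction $z^\circ$ gives
\[
\lambda_{\min}/\mu\le m-3m(1-m)+4\varepsilon\le-m/5+4\varepsilon.
\]
For $1/2<m<1$, the same direction gives
\begin{equation}\label{eq:grad}
\frac{\norm{\hn_L}}\mu\ge\frac{\sqrt m\,(m-S)}{\sqrt{1-m}}-\varepsilon\ge(2m-1)\sqrt{m(1-m)}-\varepsilon.
\end{equation}
On $\calH_3$, the right side is at least $0.097-0.01>1/12$.

Every unit $z\perp w$ has $z_j^2=\langle z,e_j-w_jw\rangle^2\le1-m$. Hence $\sum_lw_l^2z_l^2\le m(1-m)+(1-m)=1-m^2$. On $\calH_1$ this gives
\[
\lambda_{\min}/\mu\ge m^2-3(1-m^2)-4\varepsilon\ge1/5.
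\]

The set $\calH_1$ is a union of $2n$ disjoint, geodesically convex caps. By strong convexity, each cap contains at most one stationary point. Comparison with $w=e_0$ shows that a global minimizer has $m\ge S\ge1-2\varepsilon$, so it lies in a cap. The signed shifts preserve $L$ and permute the caps transitively. Thus every cap contains a global minimizer. At such a point, \eqref{eq:grad} gives $\sqrt{1-m}\le4\varepsilon/3$. Its distance from the nearer of $\pm e_j$ is at most $\sqrt{2(1-m)}\le2\varepsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:second}]
Write each matrix as $\frac1N\sum_iZ_i$. On $\calG_i$ we have $\norm{Z_i}\le\Lambda/s$. Moreover, each of $Z_iZ_i^\T$ and $Z_i^\T Z_i$ is bounded in the semidefinite order by $\Lambda s^{-2}C_{x_i}^\T C_{x_i}$ or by $\Lambda s^{-2}C_{\sgn(x_i)}^\T C_{\sgn(x_i)}$. These have means at most $(\Lambda/s)I$. So (T1) applies with $a=v=\Lambda/s=CM^2\ell^2$ and gives the deviation $\tau$.

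The eigenvalues of $Q$ then lie in $[1-\tau,1+\tau]$. Hence $\norm{Q^{\pm1/2}-I}\le\tau$ and $\norm{Q^{-1/2}}^4\le4$. Finally,
\[
\mu\Delta(w)=D(Q^{-1/2}w)+\bigl[(\bbE F)(Q^{-1/2}w)-(\bbE F)(w)\bigr].
\]
For unit $w$, the first term is at most $4\norm D$ in absolute value. By multilinearity, the bracket is at most $C\tau\norm{\bbE F}\le C\tau\mu/\gamma$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:chain}]
Put $p=3\ell$ and
\[
\Xi=n\ell^3\sqrt{N\theta}+n^2\ell^6.
\]
We show that $N\norm D$ has $L^p$ norm at most $CM^4\Xi$. Markov's inequality then proves the lemma.

Call a random $N\times n$ array $\zeta$ \emph{admissible} if its entries are independent and centered, lie in $[-1,1]$, and have variance at most $\theta$. Write $\zeta*u$ for the array with rows $\zeta_i\circledast u$. Norms of arrays are taken entrywise, so $\norm{\zeta*u}_2\le\norm{C_u}\norm\zeta_2$.

\emph{Step 1: Discretization.} Expand vectors in the real orthonormal trigonometric basis of $\bbR^n$. If all coefficients of $u$ are at most $\alpha$ in absolute value, then $\norm{C_u}\le\alpha\sqrt n$. Let $\mathcal W_m$ be the set of vectors of norm at most one whose coefficients lie in $2^{-m}\bbZ$. Let $\mathcal V_m\subset\mathcal W_m$ consist of those with coefficients in $\{0,\pm2^{-m}\}$. An integer vector of squared length at most $4^m$ has $\ell_1$ norm at most $4^m$. Therefore
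\begin{equation}\label{eq:nets}
|\mathcal W_m|\le(2n+1)^{4^m},\qquad\norm{C_v}\le2^{-m}\sqrt n\quad(v\in\mathcal V_m).
\end{equation}
For $\norm u\le1$, let $u^{(m)}\in\mathcal W_m$ be obtained by rounding the coefficients of $u$ toward zero, and put $u^{(-1)}=0$. The increments $d_m=u^{(m)}-u^{(m-1)}$ lie in $\mathcal V_m$. In each coefficient they all have the same sign, so $\sum_m\norm{d_m}^2\le1$. With $m_*=\lceil\log_2(8\sqrt n)\rceil\lesssim\ell$, we have $\norm{u-u^{(m_*)}}\le1/8$.

\emph{Step 2: Mixed norms.} For admissible $\zeta$ and $\nu\in\{2,4,6\}$, let $Y_\nu(\zeta)=\sup_{\norm u\le1}\norm{\zeta*u}_\nu$. We claim that
\begin{equation}\label{eq:Y}
\norm{Y_\nu(\zeta)}_{L^p}\lesssim\sqrt\ell\,(Ns)^{1/\nu}+\sqrt n\,\ell^{3/2}.
\end{equation}
Expand the $\nu$-th moment of an entry of $\zeta*v$. Only terms in which every index is repeated survive, and an index repeated $k\ge2$ times contributes at most $\theta\norm v^k$. Hence $\bbE\norm{\zeta*v}_\nu\lesssim(Ns)^{1/\nu}\norm v$.

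The map $\zeta\mapsto\norm{\zeta*v}_\nu$ is convex and $\norm{C_v}$-Lipschitz. By (T2), (T3) and \eqref{eq:nets}, the variable
\[
Z_m=\max_{v\in\mathcal V_m}\bigl(\norm{\zeta*v}_\nu-\bbE\norm{\zeta*v}_\nu\bigr)_+
\]
has $L^p$ norm at most $C2^{-m}\sqrt n\cdot\sqrt{4^m\ell}=C\sqrt{n\ell}$. Since $\sum_{m\le m_*}\norm{d_m}\le\sqrt{m_*+1}$, the triangle inequality gives
\[
Y_\nu\le C\sqrt\ell\,(Ns)^{1/\nu}+\sum_{m\le m_*}Z_m+Y_\nu/8.
\]
This proves \eqref{eq:Y}.

\emph{Step 3: Decoupled forms.} Let $r\in\{2,3,4\}$, and let $\zeta^1,\dots,\zeta^r$ be independent admissible arrays. Put
\[
\Phi(u_1,\dots,u_r)=\sum_{i,j}\prod_{b=1}^r(\zeta^b*u_b)_{ij},
\]
and let $\norm\Phi$ be the supremum of $|\Phi|$ over $r$ unit balls. We claim that $\norm\Phi$ has $L^p$ norm at most $C\Xi$.

Replacing each $u_b$ by $u_b^{(m_*)}$ changes $\Phi$ by at most $\norm\Phi/2$. Write the resulting value as the telescoping sum
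\[
\sum_{m=0}^{m_*}\Bigl[\Phi\bigl(u_1^{(m)},\dots,u_r^{(m)}\bigr)-\Phi\bigl(u_1^{(m-1)},\dots,u_r^{(m-1)}\bigr)\Bigr].
\]
By multilinearity, each bracket is a sum of $r$ values of $\Phi$. In each of them, one argument lies in $\mathcal V_m$ and the others lie in $\mathcal W_m$. Hence $\norm\Phi\le2\sum_{m\le m_*}\sum_bZ_{m,b}$, where $Z_{m,b}$ is the maximum of $|\Phi|$ over $u_b\in\mathcal V_m$ and $u_{b'}\in\mathcal W_m$ for $b'\ne b$.

Fix $m$ and $b$, and condition on all arrays except $\zeta^b$. Then $\Phi$ is linear in $\zeta^b$. By H\"older's inequality, its coefficient array has Euclidean norm at most
\[
\norm{C_{u_b}}\Bigl\|\prod_{b'\ne b}\zeta^{b'}*u_{b'}\Bigr\|_2\le2^{-m}\sqrt n\prod_{b'\ne b}Y_{2(r-1)}(\zeta^{b'}),
\]
where the product of arrays is entrywise. The maximum is over at most $\exp(C4^m\ell)$ tuples. By Hoeffding's inequality and (T3), the conditional $L^p$ norm of $Z_{m,b}$ is at most $C\sqrt{n\ell}\prod_{b'\ne b}Y_{2(r-1)}(\zeta^{b'})$. Independence and \eqref{eq:Y} now give
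\[
\norm{Z_{m,b}}_{L^p}\lesssim\sqrt{n\ell}\,\bigl(\ell^{3/2}\sqrt{Ns}+n^{3/2}\ell^{9/2}\bigr).
\]
Summing over the $O(\ell)$ pairs $(m,b)$ proves the claim.

\emph{Step 4: Decoupling.} Let $\psi_1,\dots,\psi_r$ be functions such that each array $(\psi_b(x_{il}))$ is admissible. A primed sum runs over tuples of distinct indices. Put
\begin{equation}\label{eq:offdiag}
\Phi'(u_1,\dots,u_r)=\sum_{i,j}\ \sideset{}{'}\sum_{l_1,\dots,l_r}\ \prod_{b=1}^r\psi_b(x_{il_b})\,(u_b)_{j-l_b}.
\end{equation}
Color the elements of $\bbZ_n$ independently and uniformly with $r$ colors. Let $\zeta^b_{il}=\psi_b(x_{il})$ if $l$ has color $b$, and $\zeta^b_{il}=0$ otherwise. Given the coloring, these arrays are independent and admissible. The probability that $l_b$ has color $b$ for all $b$ is $r^{-r}$ for distinct indices, and zero otherwise. So $\Phi'$ is $r^r$ times the average of $\Phi$ over colorings. By Minkowski's inequality and Step 3, $\norm{\Phi'}$ has $L^p$ norm at most $C\Xi$.

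\emph{Step 5: Expansion of $D$.} Fix a unit vector $q$ and indices $i,j$. Write
\[
x_l=x_{il},\qquad a_l=q_{j-l},\qquad\chi_l=x_l^2-\theta,\qquad\omega_l=x_l^4-\theta m_4,\qquad S=\sum_lx_la_l.
\]
Group the terms of $S^4$ by coincidences of indices, center the even powers, and use $\sum_la_l^2=1$. This gives
\begin{align*}
S^4-\bbE S^4={}&\sum_l\omega_la_l^4+6\theta\sum_l\chi_l(a_l^2-a_l^4)
+\sideset{}{'}\sum_{l,k}x_lx_k\bigl(6\theta a_la_k-12\theta a_l^3a_k\bigr)\\
&+4\sideset{}{'}\sum_{l,k}x_l^3x_ka_l^3a_k+3\sideset{}{'}\sum_{l,k}\chi_l\chi_ka_l^2a_k^2\\
&+6\sideset{}{'}\sum_{l,k,t}\chi_lx_kx_ta_l^2a_ka_t+\sideset{}{'}\sum_{l,k,t,t'}x_lx_kx_tx_{t'}a_la_ka_ta_{t'}.
\end{align*}
Summing over $i$ and $j$ gives $ND(q)$. The first two terms contribute
\[
\norm q_4^4\sum_{i,l}\omega_{il}+6\theta\bigl(1-\norm q_4^4\bigr)\sum_{i,l}\chi_{il}.
\]
By Hoeffding's inequality, the supremum of its absolute value has $L^p$ norm at most $CM^4\sqrt{Nn\ell}$. This is at most $CM^4\Xi$ because $n\theta\ge1$.

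The arrays $x/M$, $\chi/M^2$ and $x^3/M^3$ are admissible, and entrywise powers of $q$ have norm at most one. Each remaining term is therefore a value of a form \eqref{eq:offdiag} on the unit balls, multiplied by a factor of size at most $CM^4$. Step 4 completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:blocks}]
The $(k,l)$ entry of $\bbE T_t$ is $\bbE\,\wt x(k+t)\wt x(-k)\wt x(-l-t)\wt x(l)$. We have $\bbE\,\wt x(a)\wt x(b)=s\,1_{a+b=0}$. The four frequencies sum to zero, so the fourth cumulant is $n\theta(m_4-3\theta)=\mu$. Thus the entry equals
\[
\mu+s^2\bigl(1_{t=0}+1_{k=l}+1_{k+l+t=0}\bigr).
\]
This gives the formula for $t\ne0$, and $\norm{\bbE T_t}=\mu n+2s^2\le m_4sn$.

On $\calG_i$ we have $\norm{v_i^t}^2\le n\Lambda^2$. For $t\ne0$, apply (T1) with $a=n\Lambda^2$ and $v=a\,m_4sn$. Since $\mu\ge\gamma m_4s$,
\[
\frac{\norm{T_t-\bbE T_t}}{\mu n}\lesssim\frac{\Lambda\sqrt{m_4s\ell/N}+\Lambda^2\ell/N}{\gamma m_4s}\lesssim\delta+\gamma\delta^2\lesssim\delta.
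\]
For $t=0$, apply (T1) to each entry separately. The summands are nonnegative, are at most $\Lambda^2$ on $\calG_i$, and have mean at most $\mu+3s^2\le2m_4sn$. So every entry of $T_0-\bbE T_0$ is at most $C\delta\mu n$ in modulus. A union bound makes all these estimates hold together.

For a real unit vector $q$, put $b_t(k)=\ol{\wt q(k+t)}\,\wt q(k)$. The DFT of the entrywise square of $x_i\circledast q$ equals $b_t^*v_i^t/n$ at frequency $t$. Parseval's identity gives
\[
D(q)=n^{-3}\sum_tb_t^*(T_t-\bbE T_t)b_t.
\]
We have $\sum_t\norm{b_t}^2=n^2$ and $\norm{b_0}_1=n$. Using the spectral bound for $t\ne0$ and the entrywise bound for $t=0$, we obtain $|D(q)|\le C\delta\mu$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
By \eqref{eq:exact}, the substitution $q=C_fRh$ turns (P1) into the maximization of $F$ on the ellipsoid $q^\T Qq=1$. Let $\check x$ be the reversal of $x$, so $\check x_l=x_{-l}$ and $(x\circledast\check x)_0=\norm x^2$.

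\begin{IEEEproof}[Proof of part (a)]
By Lemma~\ref{lem:second}, we may assume $\norm{Q-I}\le1/2$. Let $F_*$ be the maximum, attained at $q^*$. By homogeneity, $F(q)\le\frac94F_*\norm q^4$ for all $q$.

The average of $\norm{x_i}^2$ is $sQ_{00}\in[s/2,3s/2]$. Choose $i$ with $\norm{x_i}^2\ge s/2$. Then $F(\check x_i/\norm{x_i})\ge s^2/(4N)$, so $F_*\ge s^2/(9N)$. On the other hand, $F(e_j)\le\frac32M^2s\le F_*/256$ by the upper bound on $N$. Since $F^{1/4}$ is a seminorm,
\[
F_*^{1/4}\le\tfrac14F_*^{1/4}+\sqrt{3/2}\,F_*^{1/4}\norm{q^*\pm e_j}.
\]
Hence $\norm{q^*\pm e_j}\ge1/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of part (b)]
In this proof, constants may depend on $\theta$ and $\eta$. All estimates hold with probability $1-o(1)$, uniformly in $N$. Put
\[
p=\check x_1/\sqrt s,\qquad b=s^2/N\ge\theta^2n^\eta,\qquad\beta=n^{-1/2+\eta/4},\qquad\epsilon_n=n^{-\eta/2}\ell^4.
\]
Note that $n/\sqrt N\lesssim bn^{-\eta/2}$. Lemmas~\ref{lem:second} and~\ref{lem:chain} give $\norm{Q-I}\lesssim\epsilon_n$ and $\norm D\lesssim b\ell^6$.

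On the ellipsoid, $F$ differs by a constant from the quartic form
\[
K(q):=F(q)-3s\theta(q^\T Qq)^2=\mu\norm q_4^4+D(q)+D'(q),
\]
where $\norm{D'}\lesssim n\tau\lesssim b\epsilon_n$. We construct a local maximum of $K$ near $p$ by an iteration. The main difficulty is to keep all entries of the iterates small.

\emph{Step 1: The matrix $D[p]$.} We have
\[
F[p]=\frac1N\sum_iC_{x_i}^\T\diag\bigl((x_i\circledast p)_j^2\bigr)_{j\in\bbZ_n}C_{x_i}.
\]
By McDiarmid's inequality, $\norm p^2=1+O(\sqrt{\ell/n})$, and $|(x_1\circledast p)_j|\lesssim\sqrt\ell$ for all $j\ne0$. Row $0$ of $C_{x_1}$ is $\sqrt s\,p^\T$, and $(x_1\circledast p)_0=\sqrt s\norm p^2$. On $\calG_1$, the first channel therefore contributes $b\norm p^4pp^\T+O(n\ell^3/N)$.

Now condition on $x_1$. For $i\ge2$, Hoeffding's inequality gives $\norm{x_i\circledast p}_\infty\lesssim\sqrt\ell$, except with probability $(nN)^{-20}$. On this event and $\calG_i$, the $i$-th summand has norm $O(n\ell^3)$. Its conditional mean is $(\bbE F)[p]$, which has norm $O(n)$. By (T1), with this additional truncation, the channels $i\ge2$ contribute $(\bbE F)[p]+O(n\ell^4/\sqrt N)$. Hence
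\begin{equation}\label{eq:spike}
\norm{D[p]-b\,pp^\T}\lesssim b\epsilon_n.
\end{equation}

\emph{Step 2: A contraction.} Define
\[
\Psi(q)=Qq-K[q]q/b,\qquad\Gamma(q)=q-\bigl(I-\tfrac32pp^\T\bigr)\Psi(q),
\]
and the convex set
\[
\Omega=\{q:\norm{q-p}\le n^{-\eta/3},\ \norm q_\infty\le\beta\}.
\]
This set contains $p$. For $q\in\Omega$, the term $\mu\norm q_4^4$ contributes at most $\mu\beta^2\lesssim bn^{-\eta/2}$ to $K[q]$. By multilinearity, $\norm{D[q]-D[p]}\lesssim b\ell^6n^{-\eta/3}$. Together with \eqref{eq:spike}, these bounds give $\norm{\Psi(p)}\lesssim\epsilon_n$. They also show that the Jacobian of $\Psi$ satisfies
\begin{equation}\label{eq:jac}
\Psi'(q)=Q-3K[q]/b=I-3pp^\T+o(n^{-\eta/4})\qquad(q\in\Omega).
\end{equation}
Since $(I-\frac32pp^\T)(I-3pp^\T)=I+\frac92(\norm p^2-1)pp^\T$, the map $\Gamma$ is $n^{-\eta/4}$-Lipschitz on $\Omega$ for large $n$. Moreover, $\norm{\Gamma(p)-p}\lesssim\epsilon_n$.

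\emph{Step 3: The iterates have small entries.} Let $q^0=p$ and $q^{k+1}=\Gamma(q^k)$. We show by induction that, for each fixed $k$, with probability $1-o(1)$,
\begin{equation}\label{eq:flat}
\norm{q^k-p}\le\tfrac12n^{-\eta/3},\qquad\norm{q^k}_\infty\le\beta/2.
\end{equation}
This is clear for $k=0$. Suppose it holds for $q^0,\dots,q^k$. Then Step 2 gives
\begin{equation}\label{eq:steps}
\norm{q^{k'+1}-q^{k'}}\lesssim n^{-k'\eta/4}\epsilon_n\qquad(0\le k'\le k).
\end{equation}
Summing proves the first inequality in \eqref{eq:flat} for $q^{k+1}$. In particular, $Y=\norm{q^{k+1}}^2$ is at most $4$ with probability $1-o(1)$.

The entries of $q^{k+1}$ are polynomials in the $x_{il}$, of degree bounded in terms of $k$. By (T4) and H\"older's inequality, $\norm Y_{L^2}\le C_k\bbE Y$. The Paley-Zygmund inequality then gives $\bbP(Y\ge\bbE Y/2)\ge c_k>0$. Hence $\bbE Y\le8$ for large $n$.

A circular shift of $x_1$ preserves the law of the channels, and leaves $Q$ and $K$ unchanged. It shifts $p$, and hence every iterate, in the opposite direction. So the entries of $q^{k+1}$ are identically distributed, and each has second moment at most $8/n$. By (T4) with $r=\lceil8/\eta\rceil$ and a union bound,
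\[
\bbP\bigl(\norm{q^{k+1}}_\infty>\beta/2\bigr)\le C_k\,n\cdot n^{-r\eta/4}\le C_k/n.
\]
This completes the induction.

\emph{Step 4: The local maximum.} Take $k=\lceil4/\eta\rceil$. By \eqref{eq:steps}, $\norm{\Gamma(q^k)-q^k}\le1/n$. By \eqref{eq:flat}, the closed ball of radius $2/n$ around $q^k$ lies in $\Omega$. So $\Gamma$ is a contraction of this ball into itself, and has a fixed point $q^*\in\Omega$. Since $I-\frac32pp^\T$ is invertible, $\Psi(q^*)=0$.

Put $\sigma^2=q^{*\T}Qq^*=1+o(1)$ and $\bar q=q^*/\sigma$. Then $\bar q$ lies on the ellipsoid and is stationary for the Lagrangian $\frac b{2\sigma^2}q^\T Qq-\frac14K(q)$. The Hessian of this Lagrangian at $\bar q$ is $(b/\sigma^2)\Psi'(q^*)$. A unit tangent vector $z$ satisfies $z^\T Qq^*=0$, so $|z^\T p|\le\norm{p-Qq^*}=o(1)$. By \eqref{eq:jac}, the Hessian is positive definite on the tangent space. Thus $\bar q$ is a strict local maximum of $K$, and hence of $F$, on the ellipsoid. Finally, $\norm{\bar q}_\infty\le2\beta$.
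\end{IEEEproof}

\section{Proofs for Section \ref{sec:optimization}}

\begin{IEEEproof}[Proof of Lemma \ref{lem:init}]
Write $\norm v_*=\norm v/\sqrt n$ and $a_t(k)=u(k+t)\ol{u(k)}$. These vectors have entries of modulus one and satisfy
\begin{equation}\label{eq:cocycle}
a_{t+t'}(k)=a_t(k)\,a_{t'}(k+t).
\end{equation}

\emph{Step 1.} By \eqref{eq:exact}, $z_i=Q^{-1/2}Ux_i$. For $t=2^m$, which is nonzero in $\bbZ_n$, it follows that
\[
\frac1N\sum_i\xi_i\xi_i^*=\diag(a_t)\,E\,T_t\,E\,\diag(a_t)^*,
\]
where $E$ is a real diagonal matrix with $\norm{E-I}\lesssim\tau$. Since $\tau\lesssim\gamma\delta$ and $\norm{\bbE T_t}\le\mu n/\gamma$, Lemma~\ref{lem:blocks} gives $\norm{ET_tE-\bbE T_t}\lesssim\delta\mu n$.

The leading eigenvector of $\bbE T_t$ is $\mathbf1$, with eigenvalue $\mu n+2s^2$. All its other eigenvalues are at most $2s^2$. By the Davis-Kahan theorem \cite{daviskahan}, the leading eigenvector moves by at most a constant times the ratio of the perturbation to this gap. So the computed eigenvector, normalized in $\norm\cdot_*$, is within $C\delta$ of a unimodular multiple of $a_t$. Taking entrywise phases at most doubles the error. Hence there are real numbers $\phi_m$ with
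\[
\norm{w_m-e^{\ii\phi_m}a_{2^m}}_*\lesssim\delta.
\]
Step 2 of the algorithm changes only the values of the $\phi_m$. From now on we use their final values.

\emph{Step 2.} By \eqref{eq:cocycle} and the Cauchy-Schwarz inequality, the sum in Step 2 of the algorithm, divided by $n$, is within $C\delta$ of $e^{\ii(2\phi_m-\phi_{m+1})}$. The sum is real and nonnegative. Therefore
\[
2\phi_m=\phi_{m+1}+2\pi k_m+\rho_m,\qquad k_m\in\bbZ,\quad|\rho_m|\le C\delta.
\]
Define $\alpha_J=\phi_J$ and $\alpha_m=(\alpha_{m+1}+2\pi k_m)/2$. Then $\phi_m-\alpha_m=(\phi_{m+1}-\alpha_{m+1}+\rho_m)/2$. By downward induction, $|\phi_m-\alpha_m|\le C\delta$ for all $m$. With $\alpha=\alpha_0$, we have $\alpha_m\equiv2^m\alpha\pmod{2\pi}$. Thus
\[
\norm{w_m-e^{\ii2^m\alpha}a_{2^m}}_*\lesssim\delta.
\]

\emph{Step 3.} Each $W_t$ is a product of at most $J+1$ shifted vectors $w_m$, whose entries have modulus one. By \eqref{eq:cocycle} and the triangle inequality, $\norm{W_t-e^{\ii t\alpha}a_t}_*\lesssim\delta\ell$ for $0\le t<n$. Averaging over $t$ and $k$ shows that some $k_0$ satisfies
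\[
\frac1n\sum_{t=0}^{n-1}\bigl|\ol{W_t(k_0)}-e^{-\ii t\alpha}\,\ol{u(k_0+t)}\,u(k_0)\bigr|^2\lesssim(\delta\ell)^2.
\]

\emph{Step 4.} Write $\alpha=2\pi(j+\alpha')/n$ with $j\in\bbZ$ and $\alpha'\in[0,1)$. Choose $b$ with $|b/n_0-\alpha'|\le1/n_0$. Choose $a$ such that $e^{2\pi\ii a/n_0}u(k_0)$ is within $2\pi/n_0$ of $e^{-2\pi\ii k_0j/n}$. The DFT formed from $(k_0,a,b)$ is then within $C(\delta\ell+1/n_0)$ of $k\mapsto\ol{u(k)}e^{-2\pi\ii kj/n}$ in the norm $\norm\cdot_*$. The latter is the DFT of the real unit vector $U^\T e_j$.

Taking the real part does not increase the error, and normalizing at most doubles it. So some candidate $h$ satisfies $\norm{Uh-e_j}\le d:=C(\delta\ell+N^{-1/2})$. We may assume $d\le1$, since otherwise there is nothing to prove. Then $\norm{Uh}_4^4\ge(1-d^2/2)^4\ge1-2d^2$. Since $L(h^{(0)})\le L(h)$, \eqref{eq:Delta} gives
\[
\norm{Uh^{(0)}}_\infty^2\ge\norm{Uh^{(0)}}_4^4\ge1-2d^2-2\varepsilon.
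\]
Hence $Uh^{(0)}$ is within $2\sqrt{d^2+\varepsilon}$ of a signed basis vector. Finally, $\varepsilon\lesssim\delta$, as in the proof of Theorem~\ref{thm:global}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:round}]
In the variable $q=Q^{-1/2}Uh$, the program (P2) minimizes
\[
P(q):=\frac1{sN}\sum_i\norm{x_i\circledast q}_1\qquad\text{subject to }\langle g,q\rangle=1,\quad g:=Q^{1/2}Uh^{(0)}.
\]
The function $P$ is invariant under signed shifts. We may therefore assume $\norm{g-e_0}\le1/(100M)$. Write a feasible point as $q=\lambda e_0+z$ with $z_0=0$. The constraint gives $|\lambda-1/g_0|\le\norm z/(99M)$.

First consider the entries with $B_{ij}=1$. Since $\bbE Q_\sgn=(\bbE|A|)I$, we have $P(e_0)=e_0^\T Q_\sgn e_0\le2$ and $|e_0^\T Q_\sgn z|\le\tau\norm z$. Hence
\[
\frac1{sN}\sum_{B_{ij}=1}|(x_i\circledast q)_j|\ge e_0^\T Q_\sgn q\ge P(e_0/g_0)-\Bigl(\frac2{99M}+\tau\Bigr)\norm z.
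\]

Next consider the entries with $B_{ij}=0$, where $(x_i\circledast q)_j=(x_i\circledast z)_j$. Since $z_0=0$, the variable $(x_i\circledast z)_j$ is independent of $B_{ij}$. So $z^\T(\bbE Q_\off)z=(1-\theta)\norm z^2$, and therefore $z^\T Q_\off z\ge\norm z^2/2$. Lemma~\ref{lem:blocks} gives $F(z)\le(m_4s+C\delta\mu)\norm z^4\le2M^2s\norm z^4$. For $z\ne0$, H\"older's inequality now yields
\[
\frac1{sN}\sum_{B_{ij}=0}|(x_i\circledast z)_j|\ge\frac{(z^\T Q_\off z)^{3/2}}{(F(z)/s)^{1/2}}\ge\frac{\norm z}{4M}.
\]

Adding the two bounds gives $P(q)\ge P(e_0/g_0)+\norm z/(5M)$. Thus $q=e_0/g_0$ is the unique minimizer. Since $q=C_fRh$, the lemma follows.
\end{IEEEproof}

\end{document}
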